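\documentclass[leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\bbz}{\mathbb{Z}}
\newcommand{\bbf}{\mathbb{F}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\cat}{cat}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Sing}{Sing}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\begin{document}
\title{Free and projective subgroups of free topological groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we study the Nielsen--Schreier problem for the free topological group $F(X)$ on a countable polyhedron $X$. A closed subgroup $H$ with a local section determines a space $B(H)$, which generalizes the Schreier graph. We prove that $H$ is projective if and only if $B(H)$ has Lusternik--Schnirelmann category at most one. When $X$ is compact and the coset space is a triangulable manifold of positive dimension, we prove that $H$ is free on a CW complex if and only if $B(H)$ is homotopy equivalent to the suspension of a countable complex, finite if the coset space is compact. It follows that the stabilizer of a smooth transitive action of $F([0,1])$ on a closed manifold of positive dimension is free exactly when the manifold is a sphere, and that projective topological groups need not be free. We also determine the compact polyhedra $X$ for which the commutator subgroup of $F(X)$ is free.
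\end{abstract}

\maketitle

\section{Introduction}

The \textit{free topological group} on a based space $(X,e)$, in the sense of Graev \cite{Graev}, is the topological group $F(X)$ whose continuous homomorphisms to any topological group $T$ correspond, by restriction, to the based maps $X\to T$. Markov's free topological group is the special case $F(X_+)$, where $X_+$ is $X$ with an isolated basepoint added. A topological group is \textit{free} if it is isomorphic to some $F(X)$ and \textit{projective} if it is a retract of a free one (cf. \cite{Hall}).

The Nielsen--Schreier theorem fails in this setting: Graev already found a closed subgroup of a free topological group that is not free. The problem of deciding which subgroups are free has had only partial answers since. Brazas and Emery end their study of free quasitopological groups \cite{BE} with a question modeled on it. In this paper, we take up the original problem.

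Earlier results are of two kinds. The sufficient conditions come from adapting Schreier's proof. Over a $k_\omega$-space, a subgroup with a continuous Schreier transversal is free, as shown by Brown and Hardy \cite{BH} and Nickolas \cite{Nickolas}. The kernel of $F(G)\to G$ is free for every $k_\omega$-group $G$ \cite{MMO,Nummela}, and Brazas proved that open subgroups are always free \cite{Brazas}. The necessary conditions come from homotopy theory. Brown \cite{Brown} found closed subgroups of $F([0,1])$ that are not projective because their groups of path components are not free. Clarke \cite{Clarke} used the cohomology ring of the classifying space to show that the commutator subgroup of $F(S^n)$ is not projective for $n>1$. We show that, for a large class of subgroups, the homotopy type of the classifying space is the only obstruction.

Let $H$ be a closed subgroup of $F(X)$ and let $Y=H\backslash F(X)$ be the space of right cosets. We say that $H$ \textit{has a local section} if $F(X)\to Y$ has a continuous section over some nonempty open set. This holds for open subgroups, for subgroups with a continuous transversal, and for stabilizers of smooth transitive actions (Remark \ref{sard}). The \textit{Schreier complex} of $H$ is
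\[B(H)=(Y\times C_+X)\cup (Y\times C_-X),\qquad (y,x)_+\sim (yx,x)_-\quad (y\in Y,\ x\in X),\]
where $C_\pm X$ are the two cones that form the suspension $SX$. If $X$ is discrete, then $B(H)$ is homotopy equivalent to the Schreier graph of $H$. We write $\cat B\leq 1$ if $B$ is covered by two open sets whose inclusions are null-homotopic. For a connected CW complex, this says that $B$ is a co-H-space \cite{CLOT}. In Sections \ref{secschreier} and \ref{secproj}, we describe homomorphisms on $H$ by bundles over $Y$ and prove the following.

\begin{theorem}\label{projthm}
Let $X$ be a countable polyhedron and let $H\leq F(X)$ be a closed subgroup with a local section. Then $H$ is projective if and only if $\cat B(H)\leq 1$.
\end{theorem}

Freeness is harder, since an isomorphism must be produced from a homotopy equivalence. Sections \ref{seccell} and \ref{secfree} do this for groups built by attaching cells, and Section \ref{secmanifold} shows that subgroups with manifold coset spaces can be built in this way. Manifolds have no boundary. The following is our main theorem.

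\begin{theorem}\label{mainthm}
Let $X$ be a compact polyhedron and let $H\leq F(X)$ be a closed subgroup with a local section whose coset space $Y$ is a triangulable manifold of positive dimension. Then the following are equivalent:
\begin{enumerate}
\item $H$ is the free topological group on a CW complex,
\item $B(H)\simeq SK$ for a countable CW complex $K$, which is finite if $Y$ is compact.
\end{enumerate}
In this case, $K$ can be chosen of dimension at most $d=\dim X+\dim Y$. For every such $K$, we have $H\cong F(K\vee D^d)$ if $Y$ is compact and $H\cong F(K\vee\bigvee_{j=1}^\infty D^d)$ if it is not.
\end{theorem}

For discrete groups, the Stallings--Swan theorem \cite{Swan} says that a classifying space of category at most one forces freeness. The next theorem shows that the topological analogue holds in one natural situation but fails in general. The transversal criterion does not apply in part (1), where $F(X)$ is contractible and so $F(X)\to Y$ has no global section.

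\begin{theorem}\label{spherethm}
\begin{enumerate}
\item In the situation of Theorem \ref{mainthm}, suppose that $X$ is contractible and $Y$ is compact. Then $H$ is free if and only if $H$ is projective, if and only if $Y$ is homeomorphic to a sphere.
\item The group $F([0,1])$ has a closed subgroup that is projective but is not the free topological group on any space.
\end{enumerate}
\end{theorem}

In Section \ref{seccomm}, we treat commutator subgroups, whose coset spaces are usually infinite dimensional, and extend Clarke's examples to a classification.

\begin{theorem}\label{commthm}
For a compact polyhedron $X$, the following are equivalent:
\begin{enumerate}
\item the commutator subgroup of $F(X)$ is free,
\item the commutator subgroup of $F(X)$ is projective,
\item $H_1(X;\bbz)$ is torsion-free and $H_i(X;\bbz)=0$ for all $i\geq 2$.
\end{enumerate}
\end{theorem}

In Theorems \ref{spherethm} and \ref{commthm}, ``free'' allows an arbitrary space as basis. We do not know whether the same is true in Theorem \ref{mainthm} (see Problem \ref{basisproblem}).

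\section{The Schreier complex}\label{secschreier}

All maps and homomorphisms are continuous. We do not require topological groups to be Hausdorff, and we write $*$ for their coproduct. Thus $F(X\vee X')=F(X)*F(X')$. Polyhedra carry the weak topology, and basepoints of complexes are vertices. Most of our isomorphisms $G\cong G'$ are obtained from bijections $\Hom(G,T)\cong\Hom(G',T)$ that are natural in the topological group $T$. For instance, right translation of maps shows that $F(X)$ does not depend on the basepoint and that $F(X_+)\cong\bbz*F(X)$.

Let $X$ be a countable CW complex. By \cite{Graev,MMO}, the group $F(X)$ is Hausdorff and algebraically free on $X\backslash\{e\}$, and the word map $\coprod_n(X\sqcup X^{-1})^n\to F(X)$ is quotient. Moreover, every compact subset consists of words of bounded length in a finite subcomplex.

The realization $|\Gamma|$ of a countable simplicial group $\Gamma$ is a topological group and a countable polyhedron. Since realization preserves finite products of countable simplicial sets, adjunction gives
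\begin{equation}\label{adj}
\Hom(|\Gamma|,T)=\Hom(\Gamma,\Sing T).
\end{equation}
In particular, if $K$ is a countable based simplicial set, then $F(|K|)$ is the realization of Milnor's free simplicial group $FK$.

Principal bundles are locally trivial, with the group acting on the left. We write $\rho_*P$ for the bundle induced from $P$ by a homomorphism $\rho$. A \textit{classifying space} $BG$ is the paracompact base of a principal $G$-bundle with contractible total space. By \cite{Dold}, every principal $G$-bundle over a paracompact space is pulled back from this one, and $BG$ is unique up to homotopy equivalence. Let $E_X\to SX$ be the principal $F(X)$-bundle obtained from $F(X)\times C_\pm X$ by identifying $(g,x)_+$ with $(gx,x)_-$. Milnor's theorem \cite{Milnor} says that $E_X$ is contractible, so that $SX$ is a classifying space for $F(X)$.

For the rest of this section and the next, $X$ is a countable polyhedron, $F=F(X)$, and $H\leq F$ is a closed subgroup with a local section. Let $y_0\in Y$ be the trivial coset, and let $\pr,\mu:Y\times X\to Y$ be the maps $\pr(y,x)=y$ and $\mu(y,x)=yx$. Translating the local section shows that $F\to Y$ is a principal $H$-bundle. Hence so is $E_X\to H\backslash E_X=B(H)$. The space $B(H)$ is a fiber bundle over $SX$ with fiber $Y$. It is regular and $\sigma$-compact, hence paracompact. Therefore $B(H)$ is a classifying space for $H$.

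\begin{definition}
A \textit{$T$-connection} is a triple $(P,p_0,\alpha)$, where $P\to Y$ is a principal $T$-bundle, $p_0$ is a point over $y_0$, and $\alpha:\pr^*P\to\mu^*P$ is a bundle isomorphism that is the identity over $Y\times\{e\}$. Thus $\alpha$ is a continuous family of $T$-maps $\alpha(y,x):P_y\to P_{yx}$. Let $\Phi(T)$ be the set of isomorphism classes of $T$-connections.
\end{definition}

The bundle $F\to Y$, with the point $1$ and right multiplication by the elements of $X$, is the \textit{canonical} $H$-connection.

\begin{lemma}\label{holonomy}
Inducing from the canonical connection gives a natural bijection $\Hom(H,T)\to\Phi(T)$.
\end{lemma}

\begin{proof}
Let $(P,p_0,\alpha)$ be a $T$-connection. The maps $\alpha(\cdot,x)$ define a right action of the abstract group $F$ on $P$, which commutes with $T$ and covers the action on $Y$. Both $(p,x)\mapsto px$ and $(p,x)\mapsto px^{-1}$ are continuous on $P\times X$. Since the word map is quotient, $g\mapsto p_0g$ is continuous on $F$. The equation $p_0h=\rho(h)p_0$ therefore defines a homomorphism $\rho:H\to T$. The map $[t,g]\mapsto tp_0g$ is an isomorphism of connections $\rho_*F\to P$. Applied to a connection of the form $\rho_*F$, this construction returns $\rho$.
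\end{proof}

\begin{remark}\label{sard}
Suppose $F$ acts transitively by diffeomorphisms on a smooth manifold $M$. Call the action \textit{smooth} if $M\times(X\sqcup X^{-1})\to M$ is continuous and is smooth on $M\times c$ for every open simplex $c$. Words with prescribed signs and with letters in prescribed open simplices then give countably many smooth maps to $M$, whose images cover $M$. By Sard's theorem, one of these is a submersion at some point. Hence the orbit map has a local section, and $M$ is the coset space of the stabilizer.
\end{remark}

\section{Projective subgroups}\label{secproj}

Let $\eta:H\to F(H)$ be the inclusion of generators and let $\epsilon:F(H)\to H$ be the homomorphism with $\epsilon\eta=\mathrm{id}$. Every homomorphism $F(Z)\to H$ factors through $\epsilon$. Thus $H$ is projective if and only if $\epsilon$ has a section that is a homomorphism. Since $E_X$ is contractible, the inclusion of an open set $U\subseteq B(H)$ is null-homotopic if and only if the $H$-bundle $E_X\to B(H)$ is trivial over $U$.

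\begin{proof}[Proof of Theorem \ref{projthm}]
Suppose $H$ is projective. Since $F\to Y$ is locally trivial, $H$ is a retract of an open set $O\subseteq F$. As an open subset of a countable polyhedron, $O$ is a countable polyhedron. The identity of $H$ factors as $H\to F(H)\to F(O)\to H$. Hence $E_X\to B(H)$ is induced from a principal $F(O)$-bundle. That bundle is pulled back from $E_O\to SO$, so it is trivial over each of two open sets that cover $B(H)$. Thus $\cat B(H)\leq 1$.

Conversely, suppose $E_X$ is trivial over open sets $U$ and $V$ that cover $B(H)$, with transition function $\tau:U\cap V\to H$. The function $\eta\tau$ defines a principal $F(H)$-bundle $Q\to B(H)$ with $\epsilon_*Q=E_X$. Let $Q_\pm\to Y$ be its restrictions over the two cone points, so that $\epsilon_*Q_\pm=F$.

For $(y,c)\in Y\times C_\pm X$, consider the $F(H)$-maps $(Q_\pm)_y\to Q_{(y,c)}$ that induce the map $g\mapsto(g,c)$ from the fiber of $F$ to the fiber of $E_X$. Since $\epsilon$ has the continuous section $\eta$, these maps form a locally trivial bundle over $Y\times C_\pm X$ with fiber $\ker\epsilon$. The base is paracompact and deformation retracts to the copy of $Y$ at the cone point, over which this bundle has a section. By the covering homotopy theorem, it has a global section $\theta_\pm$.

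For $x\in X$, let
\[\beta(y,x)=\theta_-(yx,x)^{-1}\theta_+(y,x):(Q_+)_y\to(Q_-)_{yx}.\]
This induces right multiplication by $x$ on $F$. Put $\alpha(y,x)=\beta(yx,e)^{-1}\beta(y,x)$ and choose $p_0\in Q_+$ over $1\in F$. Then $(Q_+,p_0,\alpha)$ is an $F(H)$-connection that induces the canonical $H$-connection. By Lemma \ref{holonomy}, it corresponds to a homomorphism $s:H\to F(H)$ with $\epsilon s=\mathrm{id}$.
\end{proof}

\section{Cellular groups}\label{seccell}

\begin{definition}
Let $G$ be a topological group and let $\beta:S^{n-1}\to G$ be a map, where $n\geq 0$. The group $G\cup_\beta D^n$ obtained by \textit{attaching an $n$-cell} is the pushout of $G\leftarrow F(S^{n-1}_+)\to F(D^n_+)$. Thus a homomorphism $G\cup_\beta D^n\to T$ is a homomorphism $\rho:G\to T$ together with a map $a:D^n\to T$ extending $\rho\beta$. A \textit{cellular group} is the colimit of a countable well-ordered sequence of cell attachments that starts with the trivial group. The cell structure is \textit{skeletal} if, for each $n$, the $n$-cells are attached to the group $G_{n-1}$ built from the cells of lower dimension.
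\end{definition}

For a countable CW complex $K$, the group $F(K)$ is cellular, with one cell for each cell of $K$ other than the basepoint. A \textit{homotopy of homomorphisms} $G\to T$ is a homomorphism from $G$ to the path group $T^{[0,1]}$. Such homotopies extend over attached cells, by the homotopy extension property of $(D^n,S^{n-1})$.

For spaces, homotopic attaching maps only give homotopy equivalent results. The following stronger statement for groups is the reason that homotopy theory can detect freeness.

\begin{lemma}\label{slide}
If $\beta\simeq\beta'$, then $G\cup_\beta D^n\cong G\cup_{\beta'}D^n$ under $G$. The same holds for any family of cells attached to $G$.
\end{lemma}

\begin{proof}
The pointwise product $\beta^{-1}\beta'$ is null-homotopic, so it extends to $k:D^n\to G$. For each $\rho:G\to T$, the assignment $a\mapsto a\cdot\rho k$ is a natural bijection from extensions of $\rho\beta$ to extensions of $\rho\beta'$.
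\end{proof}

Similarly, $\beta$ may be multiplied by a constant, so we may take attaching maps to be based when $n\geq1$.

A simplicial group is \textit{free} if it has a free basis in each degree and these bases are closed under degeneracies. Equivalently, it is built by pushouts along the maps $F(\partial\Delta^n_+)\to F(\Delta^n_+)$, one for each nondegenerate basis element. These pushouts can be performed in order of dimension \cite[Chapter V]{GJ}.

\begin{lemma}\label{model}
The cellular groups are precisely the realizations of countable free simplicial groups, with $n$-cells corresponding to nondegenerate basis elements of degree $n$. For a skeletal structure, the isomorphism can be chosen to preserve skeleta.
\end{lemma}

\begin{proof}
By \eqref{adj}, realization preserves countable colimits and takes simplicial cell attachments to cell attachments. Since a simplicial group $\Gamma$ is a Kan complex, every map $|\partial\Delta^n|\to|\Gamma|$ is homotopic to the realization of a simplicial map. Apply Lemma \ref{slide} inductively.
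\end{proof}

In particular, every cellular group has a skeletal structure with the same number of cells in each dimension. Kan's equivalence between simplicial groups and connected homotopy types (\cite{Kan} and \cite[Chapter V]{GJ}) now gives the following facts about a skeletal cellular group $G$.

\begin{enumerate}
\item[(K1)] The pair $(G,G_k)$ is a $k$-connected CW pair.
\item[(K2)] Up to homotopy, $BG$ is a CW complex with one vertex and one $(n+1)$-cell for each $n$-cell of $G$, and its $(k+1)$-skeleton is $BG_k$. Hence, for $d\geq 2$, the group $\pi_d(G_d,G_{d-1})$ is the free $\bbz[\pi_0G]$-module on the based $d$-cells, where $\pi_0G$ acts by conjugation.
\item[(K3)] Let $T$ be the realization of the simplicial abelian group $K(\bbf_p,k)$, where $k\geq 1$. Homotopy classes of homomorphisms $G\to T$ correspond bijectively to classes $v\in H^{k+1}(BG;\bbf_p)$. The homomorphism corresponding to $v$ represents the cohomology suspension $\sigma v\in H^k(G;\bbf_p)$.
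\end{enumerate}

The cell structures on subgroups will come from the next lemma.

\begin{lemma}\label{sections}
Let $(Z,Z_0)$ be a countable CW pair, let $P$ and $P'$ be principal $G$-bundles over $Z$, and let $\alpha_0$ be an isomorphism between their restrictions to $Z_0$. Consider the functor that assigns to $T$ the set of pairs $(\rho,\alpha)$, where $\rho:G\to T$ is a homomorphism and $\alpha:\rho_*P\to\rho_*P'$ is an isomorphism extending $\rho_*\alpha_0$. This functor is represented by a group obtained from $G$ by attaching one $n$-cell for each $n$-cell of $Z\backslash Z_0$.
\end{lemma}

\begin{proof}
Add the cells of $Z$ one at a time. Suppose the functor for the earlier cells is represented by $G'$, and trivialize the pullbacks of $P$ and $P'$ to the next cell $D^n$. Over $S^{n-1}$, the universal isomorphism is then a map $\beta:S^{n-1}\to G'$. For the pair corresponding to $\rho':G'\to T$, an extension over the new cell is a map $D^n\to T$ extending $\rho'\beta$. So the new functor is represented by $G'\cup_\beta D^n$. At limit stages, take colimits.
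\end{proof}

Taking $P$ to be trivial gives the same statement for sections of $\rho_*P'$.

\section{Free cellular groups}\label{secfree}

A \textit{bouquet} will mean a wedge of countably many closed discs of positive dimension. If $W$ is a bouquet, then the identity of $F(W)$ is homotopic through homomorphisms to the trivial one. We first show that cellular groups absorb such free factors. We use a splitting along retracts that is familiar from the theory of $M$-equivalence (cf. \cite{Okunev}).

\begin{remark}\label{factor}
Let $r:Z\to Z'$ be a retraction and let $z\in Z'$. Every map $a:Z\to T$ has a unique factorization $a=(b\circ r)\cdot a'$ in which $b:Z'\to T$ satisfies $b(z)=1$ and $a'$ is constant on $Z'$. Indeed, we must take $b=a|_{Z'}\cdot a(z)^{-1}$. Note that $a'=a$ on $r^{-1}(z)$. If $z$ is the basepoint, we obtain $F(Z)\cong F(Z')*F(Z/Z')$.

We will also use the case where $Z=D$ is a disc, $Z'=D'$ is a smaller concentric disc, and $r(\partial D)=\{z\}$. We call such an $r$ a \textit{pinch}. It exists because $D'$ is an absolute retract. Since $D/D'\cong D$ relative to the boundary, the factorization gives an isomorphism under $G$,
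\begin{equation}\label{pinch}
G\cup_\beta D^n\cong(G\cup_\beta D^n)*F(D^n)\qquad(n\geq 1).
\end{equation}
\end{remark}

\begin{definition}
Let $2\leq d\leq\infty$ and let $G$ be a cellular group with no cells of dimension greater than $d$. We say $G$ has \textit{finite type $d$} if it has finitely many cells, at least one of dimension $d$. We say $G$ has \textit{infinite type $d$} if, for every integer $k\leq d$, it has infinitely many cells of dimension at least $k$. A bouquet is \textit{admissible} for $G$ if its discs have dimension at most $d$ and, when $G$ has finite type, are finite in number. Let $W_G$ be the bouquet with one $n$-disc for each $n$-cell of $G$, $n\geq 1$.
\end{definition}

\begin{lemma}\label{absorb}
\begin{enumerate}
\item If $1\leq k\leq n$, then $F(D^n)*F(D^k)\cong F(D^n)$.
\item If $G$ has finite or infinite type $d$ and $W$ is admissible, then $F(W_G)*F(W)\cong F(W_G)$ and $G*F(W)\cong G$.
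\end{enumerate}
\end{lemma}

\begin{proof}
(1) In the cube $[0,1]^n$, let $Z'$ be a $k$-dimensional face if $k<n$, and half of the cube if $k=n$. Then $Z'$ is a retract and $[0,1]^n/Z'\cong D^n$. Apply Remark \ref{factor}.

(2) There is a finite-to-one assignment of a disc of $W_G$ to each disc of $W$ that does not decrease dimension. So the first isomorphism follows from (1). For the second, it suffices to show that $F(W_G)$ is a free factor of $G$.

Give $G$ a skeletal structure. We construct compatible isomorphisms $G_n\cong G'_n*F(W_{G_n})$, starting with $G'_0=G_0$. Given the isomorphism for $n-1$, the attaching maps of the $n$-cells are homotopic to maps into $G'_{n-1}$. Attach $n$-cells to $G'_{n-1}$ along these maps to form $G'_n$. Lemma \ref{slide} gives $G_n\cong G'_n*F(W_{G_{n-1}})$, and applying \eqref{pinch} to each new cell completes the step. Now pass to the colimit.
\end{proof}

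The proof of the next proposition adapts Whitehead's arguments in simple homotopy theory \cite{Whitehead}. It is essential that no disc of dimension $d+1$ is used.

\begin{proposition}\label{stable}
Let $2\leq d\leq\infty$ and let $G$ and $G'$ be cellular groups with no cells of dimension greater than $d$. Suppose some homomorphism $f:G\to G'$ is a weak homotopy equivalence. Then $G*F(W)\cong G'*F(W')$ for bouquets $W$ and $W'$ with discs of dimension at most $d$. If $d<\infty$, both groups have finitely many cells, and the Whitehead group of $\pi_0G$ vanishes, then $W$ and $W'$ can be chosen finite.
\end{proposition}

\begin{proof}
Give both groups skeletal structures. We first make the skeleta below dimension $d$ agree. Let $0\leq k<d$, and suppose $G_{k-1}=G'_{k-1}=C$ and $f|_C=\mathrm{id}$. This holds for $k=0$ with $C$ trivial. Let $a_i:D^k\to G$ and $b_j:D^k\to G'$ be the $k$-cells. By (K1), and since $f$ is a weak equivalence, there are maps $u_j:D^k\to G_k$ and $v_i:D^k\to G'_k$ such that $u_j=b_j$ and $v_i=a_i$ on $S^{k-1}$, and
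\[fu_j\simeq b_j,\qquad v_i\simeq fa_i\qquad\text{relative to }S^{k-1}.\]

Form $\wt G$ from $G$ by attaching, for each $j$, a $k$-cell $b_j$ with the same attaching map as in $G'$, and then a $(k+1)$-cell along the sphere with hemispheres $b_j$ and $u_j$. To extend $\rho:G\to T$ over this pair of cells is to extend $\rho u_j$ from a hemisphere to $D^{k+1}$. Dividing by the extension given by a retraction onto the hemisphere, we identify these extensions with based maps on $D^{k+1}/\text{hemisphere}\cong D^{k+1}$. Thus $\wt G\cong G*F(\bigvee_jD^{k+1})$, and the projection $\wt G\to G$ is a homotopy equivalence that sends $b_j$ to $u_j$. Form $\wt G'\cong G'*F(\bigvee_iD^{k+1})$ in the same way, using $a_i$ and $v_i$.

The groups $\wt G$ and $\wt G'$ have the same $k$-skeleton $\wt C$, namely $C$ with all of the cells $a_i$ and $b_j$ attached. The weak equivalence $\wt G\to G\to G'\to\wt G'$ is the identity on $C$. It sends $a_i$ to $fa_i\simeq v_i\simeq a_i$ and $b_j$ to $fu_j\simeq b_j$, with all homotopies relative to the boundary. By homotopy extension, it is homotopic to a homomorphism that is the identity on $\wt C$. This completes the inductive step. If $d=\infty$, passing to the colimit finishes the proof.

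If $d<\infty$, we may now assume that $G_{d-1}=G'_{d-1}=C$ and $f|_C=\mathrm{id}$. Put $\pi=\pi_0C=\pi_0G$. For a family $\xi=(\xi_j)_{j\in J}$ in $\pi_{d-1}(C)$, let $C(\xi)$ be the group obtained by attaching $d$-cells along representatives. It is well defined by Lemma \ref{slide}. By the five lemma, $f_*:\pi_d(G,C)\to\pi_d(G',C)$ is an isomorphism. By (K2), it is given by an invertible row-finite matrix $M$ over $\bbz\pi$. Taking boundaries, we find that $G'\cong C(\xi)$ and $G\cong C(M\xi)$ for some $\xi$.

Call a matrix \textit{basic} if it is diagonal with entries in $\pm\pi$, or if it has the form $1+N$ with $N$ supported on $J_1\times J_2$ for some partition $J=J_1\sqcup J_2$. We claim that $C(E\xi)\cong C(\xi)$ when $E$ is basic. In the diagonal case, invert and conjugate the maps on the cells. In the other case, multiply the map on each cell indexed by $J_1$ by the appropriate finite product of conjugates of the maps on cells indexed by $J_2$ and their inverses. All conjugations are by elements of $C$. These substitutions are invertible, and pointwise multiplication induces addition in $\pi_{d-1}(C)$. This proves the claim.

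Taking the free product of both groups with copies of $F(D^d)$ enlarges $C$ without changing $\pi$, and replaces $M$ by $M\oplus 1$. Under the finiteness hypotheses, the vanishing of the Whitehead group says that some finite stabilization of $M$ is a product of basic matrices. In general, we use the Eilenberg swindle
\[M\oplus1\oplus1\oplus\cdots=(M\oplus M^{-1}\oplus M\oplus\cdots)(1\oplus M\oplus M^{-1}\oplus\cdots).\]
Each factor is a finite product of basic matrices, by Whitehead's lemma for matrices of the form $N\oplus N^{-1}$.
\end{proof}

\begin{theorem}\label{cellthm}
Let $G$ be a cellular group of finite or infinite type $d$. Suppose $BG\simeq SK$ for a countable CW complex $K$, which is finite if $G$ has finite type. Then $K$ can be chosen of dimension at most $d$, and $G\cong F(K\vee W_G)$ for every such choice.
\end{theorem}

\begin{proof}
Suppose $d<\infty$. By (K2), $H_i(K)=0$ for $i>d$ and $H_d(K)$ is free abelian. Consider one component of $K$, with cellular chain complex $C_*$. The group $C_d/\partial C_{d+1}$ is free abelian, since its subgroup $H_d$ and the corresponding quotient $\partial C_d$ are. Lift a basis to the relative homotopy group $\pi_d$ of the $d$-skeleton modulo the $(d-1)$-skeleton, and attach the corresponding $d$-cells to the $(d-1)$-skeleton. Doing this for each component gives a complex $K'$ of dimension at most $d$, finite if $K$ is, and a homology equivalence $K'\to K$. The suspension of each component is simply connected, so $SK'\simeq SK$. We may therefore assume $\dim K\leq d$.

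Pull back the universal $G$-bundle along a homotopy equivalence $SK\to BG$. The result has contractible total space and is given by a based clutching function $K\to G$. Let $f:F(K)\to G$ extend this function. Then $E_K\to f_*E_K$ is a map of bundles over $SK$ with contractible total spaces, and it restricts to $f$ on a fiber. Hence $f$ is a weak equivalence.

The group $\pi_0G\cong\pi_1(SK)$ is free, so its Whitehead group vanishes \cite{Stallings}. Proposition \ref{stable} gives admissible bouquets with $F(K)*F(W)\cong G*F(W')$. By Lemma \ref{absorb},
\[G\cong G*F(W')*F(W_G)\cong F(K)*F(W)*F(W_G)\cong F(K)*F(W_G).\qedhere\]
\end{proof}

\section{Subgroups with manifold coset spaces}\label{secmanifold}

In the next three lemmas, $X$, $H$, $Y$, and $d$ are as in Theorem \ref{mainthm}. Since $Y$ is uncountable, $\dim X\geq 1$, and so $d\geq 2$. We show that $H$ becomes cellular after adding a bouquet, and then that $H$ absorbs this bouquet.

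\begin{lemma}\label{stablycell}
There is a bouquet $W$ with discs of dimension at most $d$, finite if $Y$ is compact, such that $H*F(W)$ is cellular. It has finite type $d$ if $Y$ is compact and infinite type $d$ otherwise.
\end{lemma}

\begin{proof}
Triangulate $Y$ with $y_0$ as a vertex. A \textit{marking} of a principal bundle over a subcomplex of $Y$ is a choice of a section $s_c$ over each closed simplex $c$, with no compatibility required. Marked bundles have no nontrivial automorphisms.

We claim that isomorphism classes of marked $T$-bundles over $Y$ are represented by a cellular group. Enumerate the simplices so that faces come first. Extending a marked bundle over the next simplex $c$ amounts to choosing a section over $\partial c$, along which $T\times c$ is glued. The glued bundle is locally trivial, since away from the barycenter of $c$ it is the pullback of the old bundle under radial retraction. By Lemma \ref{sections}, this step attaches one cell for each simplex of $\partial c$. Since the triangulation is locally finite, the colimit of these groups represents marked bundles over $Y$.

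Let $P$ be the universal marked bundle. Apply Lemma \ref{sections} to $\pr^*P$ and $\mu^*P$ over the pair $(Y\times X,Y\times\{e\})$. We obtain a cellular group $G$ that represents marked $T$-connections, where $p_0=s_{y_0}$. This group has finite type $d$ if $Y$ is compact and infinite type $d$ otherwise.

We can compute $G$ in a second way. Fix a marking of $F\to Y$ whose value at the vertex $y_0$ is $1$. By Lemma \ref{holonomy}, every $T$-connection is uniquely isomorphic to $\rho_*F$ for a unique $\rho:H\to T$. Any marking of this connection differs from the induced one by arbitrary maps $c\to T$, for $c\neq y_0$. Hence there is a natural bijection
\[\Hom(G,T)\cong\Hom(H,T)\times\prod_{c\neq y_0}\Map(c,T).\]
Thus $G$ is the free product of $H$ and the groups $F(c_+)\cong\bbz*F(c)$. For each factor $\bbz$, attach a $1$-cell joining $1$ to the generator. This replaces $\bbz$ by $F(D^1)$ and gives a cellular group $H*F(W)$ of the required form.
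\end{proof}

\begin{lemma}\label{avoid}
There is a point $x_*$ in an open top-dimensional simplex of $X$ with the following property. Every point of $Y$ has a neighborhood $V$ over which $F\to Y$ has a section of the form
\[y\mapsto x_1(y)^{\epsilon_1}\cdots x_k(y)^{\epsilon_k},\]
where $\epsilon_i=\pm1$ and the maps $x_i:V\to X$ all miss some neighborhood of $x_*$.
\end{lemma}

\begin{proof}
Choose a local section $\sigma$, and restrict it to a nonempty open set with compact closure in its domain. Its reduced length is then bounded. Since the words of length at most $n$ form a closed set for each $n$, the length is maximal on a nonempty open set $V_0$. The map $(X\sqcup X^{-1})^n\to F$ is closed, and each element of reduced length $n$ has just one preimage. So the letters of $\sigma$ are continuous on $V_0$ and their signs are locally constant. After shrinking $V_0$, the signs are constant and the letters miss a nonempty open subset $O$ of an open top-dimensional simplex.

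Countably many translates $V_0g_l$ cover $Y$. Choose $x_*\in O$ that is not a letter of any $g_l$. Over $V_0g_l$, use the section $y\mapsto\sigma(yg_l^{-1})g_l$.
\end{proof}

\begin{lemma}\label{freefactor}
The group $H$ has $F(D^d)$ as a free factor. If $Y$ is not compact, then it has $F(\bigvee_{j=1}^\infty D^d)$ as a free factor.
\end{lemma}

\begin{proof}
If $Y$ is compact, choose one point $y_1\in Y$. Otherwise, choose distinct points $y_1,y_2,\dots$ with no accumulation point. For each $j$, fix sections as in Lemma \ref{avoid} near $y_j$ and near $y_jx_*$. Choose open neighborhoods $O_1\supseteq O_2\supseteq\cdots$ of $x_*$ in its open simplex such that the letters of these two sections miss $O_j$. Then choose a disjoint, locally finite family of closed coordinate $d$-discs $D_j\subseteq Y\times O_j$ centered at $(y_j,x_*)$. Take them so small that the two sections are defined on $\pr(D_j)$ and $\mu(D_j)$, respectively. Let $r_j:D_j\to D'_j$ be pinches.

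Let $(P,p_0,\alpha)$ be a $T$-connection. Acting on $p_0$ by the two sections gives sections of $P$ over $\pr(D_j)$ and $\mu(D_j)$, which we call the \textit{$j$-th frames} of $\alpha$. They depend only on the restriction of $\alpha$ to $Y\times(X\backslash O_j)$. In particular, they do not depend on $\alpha|_{D_i}$ for $i\geq j$. In these frames, an isomorphism $\pr^*P\to\mu^*P$ over $D_j$ is a map $D_j\to T$.

Let $\Phi'(T)\subseteq\Phi(T)$ consist of the connections $(P,p_0,\alpha')$ such that, for every $j$, the map $a'_j:D_j\to T$ expressing $\alpha'$ in its own $j$-th frames is constant on $D'_j$. Let $h_j:D_j\to H$ express the canonical connection in its $j$-th frames. By Lemma \ref{holonomy}, $\Phi'$ is represented by the quotient $H'$ of $H$ by the normal closure of all the sets $h_j(D'_j)h_j(D'_j)^{-1}$. We define a natural map
\[\Phi'(T)\times\prod_j\Hom(F(D'_j),T)\to\Phi(T).\]
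Given $\alpha'$ and based maps $b_j:D'_j\to T$, let $\alpha$ agree with $\alpha'$ off the discs $D_j$. On $D_j$, let $\alpha$ be given by $(b_j\circ r_j)\cdot a'_j$ in the $j$-th frames of $\alpha'$. Since $b_j\circ r_j=1$ on $\partial D_j$, the family $\alpha$ is continuous.

We claim that this map is bijective. Given $\alpha$, the family $\alpha'$ is prescribed off the discs. Once it is known on $D_i$ for all $i<j$, its $j$-th frames are known. Express $\alpha|_{D_j}$ in these frames. By Remark \ref{factor}, the resulting map determines $b_j$ and $a'_j$ uniquely, and $\alpha'=\alpha$ on $\partial D_j$. This recursion respects isomorphisms and constructs the inverse. Hence $H\cong H'*F(\bigvee_jD'_j)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Let $W$ be as in Lemma \ref{stablycell}. By Lemmas \ref{freefactor} and \ref{absorb}(1), we have $H\cong H*F(W)$. So $H$ is itself cellular, of finite type $d$ if $Y$ is compact and of infinite type $d$ otherwise. By Lemma \ref{absorb}(1), the group $F(W_H)$ is isomorphic to $F(D^d)$ or $F(\bigvee_{j=1}^\infty D^d)$, respectively. Since $B(H)$ is a classifying space for $H$, Theorem \ref{cellthm} gives (2) $\Rightarrow$ (1) and the final assertions.

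Conversely, suppose $H\cong F(K)$ for a CW complex $K$. Then $K$ is closed in a $\sigma$-compact group, so it is countable, and $B(H)\simeq SK$ by Milnor's theorem. If $Y$ is compact, then $H$ is generated by the union of its finitely many cells. This compact set lies in the subgroup generated by a finite subcomplex of $K$. Hence $K$ is finite.
\end{proof}

\begin{example}\label{flows}
Every connected smooth manifold $M$ of positive dimension is the coset space of a closed subgroup of $F([0,1])$ with a local section. Choose finitely many complete vector fields that span every tangent space. Let $X$ be a wedge of copies of $[0,1]$, one for each field, and let the point $t$ of each arc act by the time-$t$ flow. The orbits are open, so the action is transitive, and Remark \ref{sard} applies. Finally, $F(X)\cong F([0,1])$ by Lemma \ref{absorb}(1).
\end{example}

\begin{proof}[Proof of Theorem \ref{spherethm}]
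If $X$ is contractible, then so is $SX$, and therefore $B(H)\simeq Y$.

(1) If $Y$ is a sphere, then $H$ is free by Theorem \ref{mainthm}. If $H$ is projective, then $\cat Y\leq 1$ by Theorem \ref{projthm}. A closed connected manifold of positive dimension with this property is a homotopy sphere \cite{CLOT}. It is homeomorphic to a sphere by the topological Poincar\'e conjecture, which is a theorem in every dimension.

(2) Let $L=S^3\cup e^7$, where the cell is attached by an element of order $3$ in $\pi_6(S^3)$. Berstein and Hilton \cite{BerHil} showed that $\cat L\leq 1$. The Steenrod operation $P^1$ is nonzero on a generator $v$ of $H^3(L;\bbf_3)$. Choose an open subset $M$ of a Euclidean space with $M\simeq L$, and let $H\leq F([0,1])$ be given by Example \ref{flows}. Then $H$ is projective by Theorem \ref{projthm} and cellular by the proof of Theorem \ref{mainthm}.

We adapt the argument of \cite{BerHil} that $L$ is not a suspension. Suppose $H=F(Z)$ for some based space $Z$, and let $T_k$ be the realization of $K(\bbf_3,k)$. Homotopy classes of homomorphisms $H\to T_k$ correspond, by restriction, to based homotopy classes of maps $Z\to T_k$. By (K3), we obtain bijections
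\[H^{k+1}(L;\bbf_3)\to[Z,T_k]_*,\qquad w\mapsto(\sigma w)|_Z.\]
Let $u=\sigma v\in H^2(H;\bbf_3)$, and regard cohomology classes of $H$ as based maps to the groups $T_k$. Since $H^5(L;\bbf_3)=0$, the restriction of $u^2$ to $Z$ is null-homotopic. The cup product is induced by a map $T_2\wedge T_4\to T_6$, so the restriction of $u^3$ is also null-homotopic. However, $u^3=P^1u=\sigma(P^1v)$ and $P^1v\neq0$. This contradicts the bijection for $k=6$.
\end{proof}

For spheres $X$, the existence of free subgroups with compact manifold coset spaces is governed by the Hopf fibrations.

\begin{corollary}
Let $n\geq 1$. The group $F(S^n)$ has a free closed subgroup with a local section whose coset space is a closed triangulable manifold of positive dimension if and only if $n\in\{1,3,7\}$.
\end{corollary}

\begin{proof}
For $n\in\{1,3,7\}$, let $S^n$ act on itself by right multiplication of unit complex numbers, quaternions, or octonions. The inclusion $S^n\to F(S^n)$ is a section of the orbit map of $1$. For the stabilizer $H$, the bundle $B(H)\to S^{n+1}$ is the Hopf bundle. Thus $B(H)=S^{2n+1}$, and $H$ is free by Theorem \ref{mainthm}. (For $n=1,3$, this case is contained in \cite{Nummela}.)

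Conversely, let $H$ be such a subgroup and put $m=\dim Y$. Then $Y$ is connected, and $B(H)$ is a closed manifold with $\cat B(H)\leq1$. Hence $B(H)$ is a sphere of dimension $n+m+1$ that fibers over $S^{n+1}$ with fiber $Y$. By Browder's theorem \cite{Browder}, the connected polyhedral fiber of a nontrivial fibering of a sphere has the homotopy type of $S^1$, $S^3$, or $S^7$. The homotopy sequence shows that the first nonzero homotopy group of $Y$ is $\pi_n$. So $n\in\{1,3,7\}$.
\end{proof}

\section{Commutator subgroups}\label{seccomm}

Let $X$ be a compact polyhedron and let $H$ be the commutator subgroup of $F(X)$. Order the vertices of $X$, and let $K$ be the simplicial set of weakly increasing sequences of vertices that span a simplex. Then $F(X)=|FK|$ and $H=|\Gamma|$, where $\Gamma$ is the degreewise commutator subgroup of $FK$. The coset space $Y$ is the free abelian topological group $A(X)$. The map $F(X)\to A(X)$ is the realization of a principal fibration of countable simplicial sets, so it is locally trivial \cite[Chapter III]{GZ}. Thus $H$ is closed and has a local section.

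\begin{lemma}\label{commcell}
If $\dim X\geq1$, then $H$ is cellular of infinite type $\infty$.
\end{lemma}

\begin{proof}
Order the generators of $(FK)_n$ lexicographically. The words $x_1^{k_1}\cdots x_r^{k_r}$ with $x_1<\dots<x_r$ form a Schreier transversal for $\Gamma_n$. Write $\overline g$ for the representative of $g$. The nontrivial elements $tx\,\overline{tx}^{\,-1}$, with $t$ in the transversal and $x$ a generator, form a basis of $\Gamma_n$. Degeneracies are injective and preserve the order, so they preserve these bases. Hence $\Gamma$ is free, and $H$ is cellular by Lemma \ref{model}.

Fix an edge with vertices $v<w$ and let $n\geq2$. Let $z_1<\dots<z_n$ be the $n$-simplices $(v,\dots,v,w,\dots,w)$ in which both vertices occur. The basis element with $t=z_1\cdots z_n$ and $x=z_1$ contains every $z_i$ in its reduced form. No degeneracy has all of the $z_i$ in its image, so this element is nondegenerate. Thus $H$ has cells in every dimension $n\geq 2$.
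\end{proof}

\begin{proof}[Proof of Theorem \ref{commthm}]
The implication (1) $\Rightarrow$ (2) is immediate.

(2) $\Rightarrow$ (3). Suppose (3) fails. By \cite{DT}, the identity component $Y_0$ of $A(X)$ is homotopy equivalent to $\prod_{i\geq1}K(H_i(X),i)$. It therefore has a factor $K(\bbz,i)$ with $i\geq2$, or a factor $K(\bbz/p^r,i)$ with $i,r\geq 1$. By the calculations of Serre and Cartan, for some prime $p$ there is a non-nilpotent class $u\in H^*(Y_0;\bbf_p)$ of positive even degree.

Choose one vertex in each component of $X$, including $e$. The vertices other than $e$ generate a discrete subgroup $\bbz^k$ with $Y=Y_0\times\bbz^k$. Pull $u$ back to $Y$. Then $\mu^*u-\pr^*u$ vanishes on $Y\times\{x\}$ for each chosen vertex $x$. So it lies in the nilpotent ideal $H^*(Y;\bbf_p)\otimes H^{>0}(X;\bbf_p)$. Hence $w=u^{p^l}$ satisfies $\mu^*w=\pr^*w$ for large $l$. By the Mayer--Vietoris sequence, $w$ extends to a class on $B(H)$, and this class has nonzero square. Cup products in positive degrees vanish when $\cat\leq1$, so $H$ is not projective by Theorem \ref{projthm}.

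(3) $\Rightarrow$ (1). If $\dim X=0$, this is the classical Nielsen--Schreier theorem. Otherwise, by Lemma \ref{commcell} and Theorem \ref{cellthm}, it suffices to show that $B(H)$ is homotopy equivalent to the suspension of a countable complex.

By (3), there are a finite graph $X'$, each component of which is a wedge of circles, and a based homology equivalence $X'\to X$. This induces homotopy equivalences $SX'\to SX$ and $A(X')\to A(X)$, and hence a homotopy equivalence of the Schreier complexes of the two commutator subgroups. Moreover, $F(X')$ is a free product of copies of $F(S^0)$ and $F(S^1)$. The homotopy type of $B(H)$ depends only on $H$. We may thus assume that $X$ is a finite wedge of copies of $S^0$ and $S^1$.

We prove by induction that $B=B(H)$ is a suspension up to homotopy and that the fiber inclusion $Y\to B$ is null-homotopic. If $X$ is a point or $S^0$, then $B$ is contractible. If $X=S^1$, then $Y\simeq S^1$ and $B\simeq S^3$, as in the Hopf bundle. For the inductive step, we use a splitting from \cite{GT}. Let $X=X_1\vee X_2$, and let $Y_i$ and $B_i$ be the spaces associated with $X_i$. Then $Y=Y_1\times Y_2$, and $B$ is the homotopy pushout of
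\[B_1\times Y_2\longleftarrow Y_1\times Y_2\longrightarrow Y_1\times B_2.\]
Replace each $Y_i\to B_i$ by a constant map. The homotopy pushout becomes the join of $Y_1$ and $Y_2$, with $B_1\times Y_2$ attached along $Y_2$ and $Y_1\times B_2$ attached along $Y_1$. The inclusions of $Y_1$, $Y_2$, and $Y_1\times Y_2$ in the join are null-homotopic. Hence $Y\to B$ is null-homotopic and
\[B\simeq S(Y_1\wedge Y_2)\vee\bigl(B_1\wedge (Y_2)_+\bigr)\vee\bigl((Y_1)_+\wedge B_2\bigr).\]
Since $B_1$ and $B_2$ are suspensions of countable complexes up to homotopy, so is $B$.
\end{proof}

We finish with two questions that our methods do not settle. The first asks whether the restriction on the basis in Theorem \ref{mainthm} can be removed.

\begin{problem}\label{basisproblem}
If a subgroup $H$ as in Theorem \ref{mainthm} is free on some space, must it be free on a CW complex?
\end{problem}

The second concerns actions that are not smooth.

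\begin{problem}
Let $X$ be a compact polyhedron and let $H\leq F(X)$ be a projective closed subgroup whose coset space is a manifold. Must $H$ have a local section?
\end{problem}

\end{document}
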